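\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{cite,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\renewcommand{\thesection}{\Roman{section}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Pone}{\mathbb P^1}
\newcommand{\Ent}{\mathsf H}
\newcommand{\Inf}{\mathsf I}
\newcommand{\Unif}{\mathsf U}
\newcommand{\Ex}{\mathbb E}
\newcommand{\blin}{\beta_{\mathrm{lin}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\codim}{codim}
\title{The Repair Capacity of Reed--Solomon Codes:\\
Relation Degrees and the Gap to the Cut-Set Bound}
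\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a polynomial factor, how far the optimal repair
bandwidth of an arbitrary Reed--Solomon code lies above the cut-set
bound. The helpers may use nonlinear functions and process any number
of codewords jointly, and the decoder may err with vanishing
probability. To a failed coordinate and $d$ helpers of a scalar MDS
code of dimension $3\le k<d$ we attach a relation degree $D$, computable
by linear algebra. If $D=\infty$, a linear scheme on $d-k+1$ codewords
attains the cut-set bound. Otherwise the least excess over that bound,
in units of one node, is $1/D$ up to a factor polynomial in $d$ and the
characteristic. A linear scheme on a single codeword achieves this
order. It follows that the minimum extension degree at which a
Reed--Solomon code can approach the bound is exactly the minimum degree
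for attaining it by linear single-codeword repair, divided by $d-k+1$.
For random evaluation points in a field of degree $\ell$ and fixed
characteristic, the excess is $\Theta(\ell^{-1/(d-3)})$. Finally, the
exponential subpacketization bound for general linear array codes
remains valid in this repair model. The lower bounds use the entropic
polynomial Freiman--Ruzsa theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Repair of Reed--Solomon Codes near the Cut-Set Bound}

A storage system based on a maximum distance separable (MDS) code of
dimension $k$ can rebuild a lost node by downloading $k$ whole nodes.
It can often do better by contacting $d>k$ helpers and taking a little
from each. Put $s=d-k+1$. The cut-set bound of Dimakis et
al.~\cite{DGW} says that the total download, measured in units of one
node, is at least
\begin{equation}\label{eq:intro-cutset}
 d/s .
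\end{equation}

For Reed--Solomon (RS) codes, it is now well understood when
\eqref{eq:intro-cutset} holds with equality for a single codeword.
A system designer faces a broader question. The code is given, and
being close to the bound is enough. Moreover, a node holds one symbol
from each of many codewords, called \emph{stripes}, and a helper may
compute any function of everything it holds. We study the least
bandwidth that can be reached with this freedom, which we call the
\emph{repair capacity}.

\subsection{Previous Results and the Repair-Capacity Problem}

Shanmugam et al.~\cite{SPDC} studied the repair of scalar MDS codes
over a subfield. Guruswami and Wootters~\cite{GW} described all linear
schemes by dual codewords and asked about the power of nonlinear ones.
RS codes with bandwidth close to \eqref{eq:intro-cutset} were
constructed by Ye and Barg~\cite{YB} and by Guruswami and
Jiang~\cite{GJ}. Tamo, Ye, and Barg~\cite{TYB} reached equality and
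showed that linear repair at equality needs a super-exponential
extension degree. All of these constructions choose their evaluation
points for the purpose.

Li~\cite{Li} and Fang, Qiu, Xia, and Fu~\cite{FQXF} explained equality
in terms of the field generated by the cross ratios of the helpers,
and found the minimum extension degree in wide ranges of parameters.
Li also proved that a nonlinear scheme at exact equality is linear over
the prime field. That argument needs equality and zero error. Con and
Tamo~\cite{CT} showed that nonlinear schemes over large prime fields
can come close to the bound although linear ones cannot. For general
linear array codes, Alrabiah and Guruswami~\cite{AG} proved that linear
repair at equality requires exponential subpacketization.

These results leave two questions open. How far from
\eqref{eq:intro-cutset} is the best scheme for a \emph{given} code?
And can joint processing of many stripes substitute for a large field?
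The second question is not answered by lower bounds on node size,
because $m$ stripes form an array code whose node size grows with $m$.

\subsection{Related Work}

Our schemes use spans of monomials in the code coefficients, as in the
asymptotic interference alignment of Cadambe et al.~\cite{CJMRS} and
in~\cite{YB}. The idea that an algebraic relation among coefficients
obstructs alignment through sumset inequalities appears in the work of
Etkin and Ordentlich~\cite{EO} on interference channels. The closest
analogue of our relation degree is Tao's rational complexity of a set
of slopes~\cite{Tao}. Tao related it to sum-difference exponents over
$\mathbb Q$, and his conjecture on the sharp dependence is the subject
of~\cite{TaoProof}.

We use two results from additive combinatorics without proof: the
entropic polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners,
and Tao~\cite{GGMT}, and the linear Kneser theorem of Hou, Leung, and
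Xiang~\cite{HLX}. We also adapt Petridis's proof of Pl\"unnecke's
inequality~\cite{Petridis}, which Lecouvey~\cite{Lecouvey} carried over
to subspaces, and the dimension count of~\cite{AG}.

\subsection{Our Results}

Fix a prime $p$ and integers $3\le k<d<n$. Consider a linear MDS code
over $F=\F_{p^\ell}$, a failed coordinate $c$, and a set $H$ of $d$
helpers. Let $\blin$ be the least bandwidth of an exact $\F_p$-linear
scheme on one stripe. Let $\beta^*$ be the repair capacity, defined
precisely in Section~\ref{sec:prelim}. Then
$d/s\le\beta^*\le\blin$.

After the coordinates are rescaled, the $s$ parity checks on
$H\cup\{c\}$ have coefficients $\mu_1,\ldots,\mu_s$ at $c$ and
coefficients $\gamma_{aj}$ at the helpers. The \emph{relation degree}
$D$ is the least $t\ge1$ for which
\[
 u_1\mu_1+\cdots+u_s\mu_s=0
\]
has a nonzero solution in which every $u_a$ is the value of a
polynomial over $\F_p$ of degree at most $t$ in the $\gamma_{aj}$.
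We put $D=\infty$ if there is no such $t$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0>0$ with the following property for
every scalar MDS code and every pair $(c,H)$.
If $D=\infty$, then $\beta^*=d/s$, and an exact linear scheme on $s$
stripes attains this value. If $D<\infty$, then
\begin{equation}\label{eq:main}
 \frac{c_0}{p^3ks^4}\cdot\frac1D
 \;\le\;\beta^*-\frac ds
 \;\le\;\blin-\frac ds
 \;\le\;5k^2\cdot\frac1D .
\end{equation}
\end{theorem}

The factors in \eqref{eq:main} do not depend on $\ell$, on the code,
or on the number of stripes. When $D<\infty$, nonlinearity, joint
processing, and vanishing error together reduce the excess over the
cut-set bound by a factor of at most $O(p^3k^3s^4)$. Some dependence on
$p$ is needed: over a prime field $D=1$, while the excess of the
schemes in~\cite{CT} tends to zero as $p$ grows.

Our further conclusions are as follows; see also
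Table~\ref{tab:results}.

\begin{enumerate}
\item \emph{Minimum extension degrees.}
Let $L_p(n,k,d)$ be the least degree of an RS code with $\blin=d/s$
for all pairs $(c,H)$, as in~\cite{Li,FQXF}. Let $L_p^*(n,k,d)$ be the
least degree with $\beta^*=d/s$ for all pairs. For all admissible
parameters,
\[
 L_p^*(n,k,d)=L_p(n,k,d)/s .
\]
Thus the additional freedom saves exactly a factor $s$, and the
super-exponential degree is needed even to approach the bound.

\item \emph{Typical codes.}
For fixed $p,k,d$, almost all RS codes have excess
$\Theta(\ell^{-1/(d-3)})$, and almost all scalar MDS codes have excess
$\Theta(\ell^{-1/((k-2)(s-1))})$. For $k\ge4$ and $s\ge3$, a typical RS
code is therefore closer to the bound than a typical MDS code.

\item \emph{General linear codes.}
An $\F_p$-linear MDS array code with $\beta^*=d/s$ for all pairs has
node size $\exp(\Omega(k/s))$. Below this size we give an explicit gap
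that does not depend on the number of stripes.
\end{enumerate}

\begin{table}[ht]
\centering
\small
\caption{The excess $\beta^*-d/s$ in fixed characteristic. In the first
two rows $k,d$ are fixed and $\ell\to\infty$. The other rows hold for
at least one pair $(c,H)$.}
\label{tab:results}
\begin{tabular}{lll}
\toprule
Code & Excess & Reference\\
\midrule
Random RS code & $\Theta(\ell^{-1/(d-3)})$ & Theorem~\ref{thm:random}\\[2pt]
Random scalar MDS code & $\Theta(\ell^{-1/((k-2)(s-1))})$ &
 Theorem~\ref{thm:random}\\[2pt]
RS code with $\ell<L_p(n,k,d)/s$ & $\Omega(1/(ks^4\ell))$ &
 Theorem~\ref{thm:degree}\\[2pt]
Scalar MDS code with $\ell<s^{k-1}$ & $\Omega(1/(k^2s^4))$ &
 Corollary~\ref{cor:small}\\[2pt]
Array code with $\ell^2<\bigl(\frac{s^2}{s^2-s+1}\bigr)^{k-1}$ &
 $\Omega(1/(ks^3\ell^5))$ & Theorem~\ref{thm:array}\\
\bottomrule
\end{tabular}
\end{table}

We do not determine the exact constant in \eqref{eq:main}. Nor do we
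settle the conjectured arithmetic formula of~\cite{FQXF} for
$L_p(n,k,d)$. Our results show that this conjecture, over a prime base
field, is equivalent to a statement about repair capacity.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} defines the repair model and the relation
degree. Section~\ref{sec:upper} constructs the linear schemes.
Section~\ref{sec:entropy} extracts an almost invariant subspace from an
arbitrary scheme, and Section~\ref{sec:lower} uses it to finish the
proof of Theorem~\ref{thm:main}. Section~\ref{sec:rs} treats RS codes
and random codes, and Section~\ref{sec:array} treats array codes.
Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

This section fixes the model, puts the parity checks in a normal form,
and states the two external results that we use.

\subsection{Notation and Products of Subspaces}

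Throughout, $3\le k<d<n$, $s=d-k+1\ge2$, and
\[
 \nu=(s-1)(k-2).
\]
Subspaces, spans, and dimensions are over $\F_p$ unless another field
is named. Entropy $\Ent$ and mutual information $\Inf$ use logarithms
to base $p$, so the uniform distribution on a subspace $W$ has entropy
$\dim W$.

For subspaces $A\subseteq F$ and $U\subseteq F^m$, let $AU$ be the span
of all products $au$. Powers $A^t$ are defined in the same way, with
$A^0=\F_p$. We write $U^{\oplus s}$ for the space of $s$-tuples from
$U$. For $A\ne0$, the set $\Stab(A)=\{x\in F:xA\subseteq A\}$ is a
subfield of $F$.

\begin{theorem}[Hou--Leung--Xiang \cite{HLX}]\label{thm:kneser}
For nonzero subspaces $A,B$ of a finite field,
\[
 \dim AB\ge\dim A+\dim B-\dim\Stab(AB).
\]
\end{theorem}

\subsection{Codes and Repair}

Let $V=\F_p^\ell$. A \emph{linear MDS array code} is a subspace of
$V^n$ whose projection onto any $k$ coordinates is a bijection onto
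$V^k$. It is \emph{scalar} if $V=F=\F_{p^\ell}$ and the code is
$F$-linear. The RS code with evaluation set $A\subseteq F$ is the
scalar code $\{(f(x))_{x\in A}:f\in F[X],\ \deg f<k\}$. A \emph{repair
instance} is a pair $(c,H)$, where $H$ is a set of $d$ coordinates and
$c\notin H$.

Take $m$ independent uniform codewords. Coordinate $x$ then stores a
vector $X_x\in V^m$ of entropy
\[
 N=m\ell .
\]
A \emph{scheme on $m$ stripes} assigns to each $x\in H$ an arbitrary
function $M_x$ of $X_x$. For $J\subseteq H$, write $M_J$ and $X_J$ for
the corresponding tuples. The cost and the equivocation of the scheme
are
\begin{equation}\label{eq:cost}
 R=\sum_{x\in H}\Ent(M_x),\qquad \eta=\Ent(X_c\mid M_H).
\end{equation}
Its bandwidth is $R/N$, and it is \emph{exact} if $\eta=0$.
The repair capacity $\beta^*=\beta^*(c,H)$ is the infimum of all $\beta$
such that, for every $\varepsilon>0$, some scheme has $R\le\beta N$ and
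$\eta\le\varepsilon N$. We let $\blin$ be the least bandwidth of an
exact scheme with $m=1$ and $\F_p$-linear helper functions.

The cost in \eqref{eq:cost} is at most the total length of the
messages. By Fano's inequality, schemes with vanishing error
probability have $\eta/N\to0$. Our lower bounds are linear inequalities
in $R$ and $\eta$, so they extend to randomized schemes by conditioning
on the randomness. As usual, the helpers do not see one another's
messages.

\subsection{The Normal Form and the Relation Degree}

Split the helpers into $Y=\{y_1,\ldots,y_s\}$ and
$Z=\{z_0,\ldots,z_{k-2}\}$. The $k$ vectors $X_Z,X_c$ are independent
and uniform, and each $X_{y_a}$ is a linear function of them. By the
MDS property, every coefficient is an invertible map of $V$.

An invertible change of basis at one node does not affect repair.
Changing bases first at the nodes $y_a$, and then at
$z_1,\ldots,z_{k-2},c$, gives the normal form
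\begin{equation}\label{eq:normal}
 X_{y_a}=\sum_{j=0}^{k-2}\gamma_{aj}X_{z_j}+\mu_aX_c
 \quad(1\le a\le s),\qquad
 \gamma_{a0}=\gamma_{1j}=\mu_1=1 .
\end{equation}
The coefficients act on each stripe separately.

For a scalar code, the coefficients lie in $F\setminus\{0\}$. Define
\begin{equation}\label{eq:Gamma}
 \Gamma=\Span\{\gamma_{aj}\},\qquad
 E=\F_p(\Gamma),\qquad h(t)=\dim\Gamma^t .
\end{equation}
The space $\Gamma$ is spanned by $1$ and the $\nu$ coefficients with
$a\ge2$ and $j\ge1$. The spaces $\Gamma^t$ increase strictly until they
equal the field $E$. The \emph{relation degree} is
\begin{equation}\label{eq:D}
 D=\min\Bigl\{t\ge1:\ \sum_{a=1}^s\mu_au_a=0
 \text{ for some nonzero }(u_a)\in(\Gamma^t)^{\oplus s}\Bigr\},
\end{equation}
with $\min\varnothing=\infty$. Thus $D=\infty$ exactly when
$\mu_1,\ldots,\mu_s$ are linearly independent over $E$. Otherwise
$D\le\ell$. Computing bases of $\Gamma,\Gamma^2,\ldots$ in turn finds
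$D$ with a number of field operations polynomial in $d$ and $\ell$.
The value of $D$ may depend on how the helpers are labeled.
Theorem~\ref{thm:main} holds for every labeling.

For a subspace $U\subseteq F^m$, define its \emph{boundary} by
\[
 \partial U=\dim\Gamma U-\dim U .
\]
We have $\partial(U+U')\le\partial U+\partial U'$, and
$\partial(\lambda U)=\partial U$ for nonzero $\lambda\in F$.

We equip $V$ with a nondegenerate symmetric bilinear form and sum it
over the stripes to obtain a form $\langle\cdot,\cdot\rangle$ on $V^m$.
The adjoint of a map $\gamma$ is written $\gamma^{\mathsf T}$. For
scalar codes we use the trace form, so that $\gamma^{\mathsf T}=\gamma$
for $\gamma\in F$.

\subsection{Entropic Ruzsa Distance}

Let $A,B$ be random variables with values in a finite $\F_p$-space, and
let $A',B'$ be independent copies of them. Their Ruzsa distance is
\[
 \dist(A,B)=\Ent(A'-B')-\tfrac12\Ent(A)-\tfrac12\Ent(B).
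\]
It is symmetric, satisfies the triangle inequality, and is at least
$\frac12|\Ent(A)-\Ent(B)|$; see~\cite{GGMT}. It is unchanged when the
same invertible linear map is applied to both variables.

Let $\Unif_W$ be uniform on a subspace $W$. Then
\[
 \dist(A,\Unif_W)=\dist(-A,\Unif_W)
 =\Ent(A\bmod W)+\tfrac12\dim W-\tfrac12\Ent(A).
\]
Consequently,
\begin{equation}\label{eq:ruzsa-facts}
 |\Ent(A)-\dim W|\le2\dist(A,\Unif_W),\qquad
 \Ent(A\bmod W)\le2\dist(A,\Unif_W).
\end{equation}
For an invertible linear map $\gamma$, we also have
\begin{equation}\label{eq:ruzsa-subspaces}
 \dist(\Unif_W,\gamma\Unif_W)=\dim(W+\gamma W)-\dim W .
\end{equation}
The next theorem is a special case of \cite[Theorem~1.3]{GGMT}.

\begin{theorem}[Gowers--Green--Manners--Tao]\label{thm:pfr}
There is an absolute constant $C_0$ such that, for every random
variable $B$ in a finite $\F_p$-space, some subspace $W$ satisfies
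\[
 \dist(B,\Unif_W)\le C_0p^3\dist(B,B).
\]
\end{theorem}

The linear dependence on $\dist(B,B)$ is essential here, because that
distance will be proportional to the number of stripes.

\section{Linear Schemes from Monomial Spaces}\label{sec:upper}

This section proves the upper bounds in Theorem~\ref{thm:main}.
We first turn a subspace with small boundary into a repair scheme.
We then build such a subspace from scalar multiples of the spaces
$\Gamma^t$. All codes in this section are scalar.

\subsection{Repair from a Subspace}

\begin{lemma}\label{lem:scheme}
Let $U\subseteq F^m$ be a subspace for which the sum
$S=\sum_a\mu_aU$ is direct. Then there is an exact linear scheme on $m$
stripes with
\[
 R\le\frac dsN+(k-2)\,\partial U+k\codim S .
\]
\end{lemma}

\begin{proof}
Each helper $x\in Y\cup\{z_0\}$ sends $\langle u,X_x\rangle$ for $u$ in
a basis of $U$. Each of the other $k-2$ helpers does the same for a
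basis of $\Gamma U$. This costs $d\dim U+(k-2)\partial U$ symbols, and
$\dim U\le N/s$. By \eqref{eq:normal}, the decoder obtains
$\langle\mu_au,X_c\rangle$ for all $a$ and all $u\in U$.

For each $v$ in a basis of a complement of $S$, the $k$ helpers
$x\in Z\cup\{y_1\}$ also send $\langle v,X_x\rangle$. The equation with
$a=1$ then gives $\langle v,X_c\rangle$. These values determine $X_c$.
\end{proof}

\begin{proposition}\label{prop:infinite}
If $D=\infty$, an exact linear scheme on $s$ stripes has bandwidth at
most $d/s$.
\end{proposition}

\begin{proof}
Let $\sigma(x)=x^{|E|}$, and put
\[
 U=\{(x,\sigma(x),\ldots,\sigma^{s-1}(x)):x\in F\}\subseteq F^s .
\]
This is an $E$-subspace, so $\partial U=0$. Suppose that
$\sum_a\mu_a\sigma^i(x_a)=0$ for $0\le i<s$. Applying $\sigma^{s-1-i}$
to the $i$th equation gives
\[
 \sum_{a=1}^s\sigma^j(\mu_a)\,\sigma^{s-1}(x_a)=0\qquad(0\le j<s).
\]
The $\mu_a$ are independent over $E$, so the Moore matrix
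$(\sigma^j(\mu_a))$ is invertible \cite[Lemma~3.51]{LN}. Hence every
$x_a$ is zero, and $\sum_a\mu_aU$ is direct. Its dimension is
$s\ell=N$. Now apply Lemma~\ref{lem:scheme}.
\end{proof}

\subsection{Growth of the Monomial Spaces}

\begin{lemma}\label{lem:growth}
Suppose $2\le D<\infty$, and put $h_*=h(D-1)$. Then
$sD\le sh_*\le\ell$, and
\begin{align}
 h(t)&\le\frac{2t\,h_*}{D}&&(1\le t\le D-1),\label{eq:kneser-growth}\\
 h(t+1)-h(t)&\le\frac{\nu\,h(t)}{t+1}\le\frac{2\nu h_*}{D}
 &&(0\le t\le D-1).\label{eq:increment}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:D}, the sum $\sum_a\mu_a\Gamma^{D-1}$ is direct, so
$sh_*\le\ell$. There is a relation over $E$, so $\Gamma^{D-1}\ne E$.
In particular $\Gamma\ne\F_p$, and $h(1)\ge2$.

Fix $1\le t\le D-1$, and put
\[
 r=\lfloor(D-1)/t\rfloor,\qquad K=\Stab(\Gamma^{rt}),\qquad
 B=K\Gamma^t .
\]
Then $B^r=\Gamma^{rt}$ and $K\subseteq\Gamma^{rt}$. If $B=K$, then
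$\Gamma\subseteq K$, so $E\subseteq K\subseteq\Gamma^{D-1}$, a
contradiction. Since $B$ is a $K$-space containing $K$, we have
$\dim B\ge2\dim K$. For $2\le i\le r$ we have $\Stab(B^i)\subseteq K$,
so Theorem~\ref{thm:kneser} gives
\[
 \dim B^i\ge\dim B^{i-1}+\tfrac12\dim B .
\]
Therefore $h_*\ge\dim B^r\ge(r+1)h(t)/2$. As $(r+1)t\ge D$, this proves
\eqref{eq:kneser-growth}. The case $t=1$ gives $D\le h_*$.

For \eqref{eq:increment}, order the monomials in variables
$\xi_1,\ldots,\xi_\nu$ first by degree and then lexicographically.
Evaluate them at the $\nu$ coefficients that span $\Gamma$ together
with $1$. Call a monomial standard if its value is outside the span of
the values of all smaller monomials. Every divisor of a standard
monomial is standard, and there are $h(t)$ standard monomials of degree
at most $t$.

Let $\mathcal S$ be the set of standard monomials of degree $t+1$.
For a fixed $i$, the monomials $w/\xi_i^b$ with $w\in\mathcal S$ and
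$1\le b\le\deg_{\xi_i}w$ are distinct and standard, and have degree at
most $t$. Hence $\sum_{w\in\mathcal S}\deg_{\xi_i}w\le h(t)$. Summing
over $i$ gives
\[
 (t+1)\bigl(h(t+1)-h(t)\bigr)\le\nu\,h(t).
\]
The last inequality in \eqref{eq:increment} follows from
\eqref{eq:kneser-growth} when $t\ge1$, and from $D\le h_*$ when $t=0$.
\end{proof}

\subsection{A Scheme on One Stripe}

\begin{proposition}\label{prop:upper}
If $D<\infty$, then $\blin\le d/s+5k^2/D$.
\end{proposition}

\begin{proof}
For $D=1$, download $k$ whole nodes. Assume $D\ge2$, and write
\[
 \lfloor\ell/s\rfloor=g\,h_*+b,\qquad 0\le b<h_* .
\]
Let $T_1,\ldots,T_g$ all equal $\Gamma^{D-1}$. The first inequality in
\eqref{eq:increment} gives $\partial T_i\le\nu h_*/D$.

If $b=0$, put $T_0=0$. Otherwise choose a space $T_0$ of dimension $b$
with $\Gamma^t\subseteq T_0\subseteq\Gamma^{t+1}$ for some
$0\le t\le D-2$. Then
\[
 \partial T_0\le h(t+2)-h(t)\le4\nu h_*/D .
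\]
Each sum $S_i=\sum_a\mu_aT_i$ is direct, because
$T_i\subseteq\Gamma^{D-1}$.

If $S,S'\subseteq F$ are subspaces with $\dim S+\dim S'\le\ell$, some
nonzero $\lambda\in F$ satisfies $S\cap\lambda S'=0$. Indeed, at most
$(|S|-1)(|S'|-1)<|F|-1$ nonzero values of $\lambda$ fail. Since
$\sum_i\dim S_i=s\lfloor\ell/s\rfloor\le\ell$, we can choose nonzero
$\lambda_0,\ldots,\lambda_g$ in turn so that $\sum_i\lambda_iS_i$ is
direct.

Put $U=\sum_i\lambda_iT_i$. Then $\sum_a\mu_aU$ is direct and has
codimension less than $s$. Moreover,
\[
 \partial U\le\frac{(g+4)\nu h_*}{D}\le\frac{5\nu\ell}{sD}
 \le\frac{5(k-2)\ell}{D}.
\]
Lemma~\ref{lem:scheme} with $m=1$, together with $\ell\ge sD$, gives
\[
 \blin-\frac ds\le\frac{5(k-2)^2}{D}+\frac{ks}{\ell}
 \le\frac{5(k-2)^2+k}{D}\le\frac{5k^2}{D}.\qedhere
\]
\end{proof}

\section{Almost Invariant Subspaces from Arbitrary Schemes}
\label{sec:entropy}

This section shows that every scheme near the cut-set bound yields a
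subspace that nearly satisfies the conditions for optimal linear
repair. The argument applies to all linear MDS array codes.
For a scheme with cost $R$ and equivocation $\eta$, put
\begin{equation}\label{eq:theta}
 \delta=sR-dN+(d+1)\eta,\qquad \theta=6(1+C_0p^3)\,\delta .
\end{equation}

\subsection{Balance of the Helper Rates}

\begin{lemma}\label{lem:balance}
Every scheme satisfies $R\ge d(N-\eta)/s$, so $\beta^*\ge d/s$ and
$\delta\ge\eta$. Moreover,
\begin{equation}\label{eq:balance}
 |\Ent(M_x)-N/s|\le\delta\quad(x\in H),\qquad
 \Ent(M_Y\mid M_Z,X_c)\le\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $J\subseteq H$ have size $s$. The vector $X_c$ is independent of
the $k-1$ vectors $X_{H\setminus J}$. Hence
\begin{equation}\label{eq:cut}
 N-\eta=\Inf(X_c;M_J\mid M_{H\setminus J})\le\sum_{x\in J}\Ent(M_x).
\end{equation}
Put $r_x=\Ent(M_x)-(N-\eta)/s$ and $\Delta=\sum_{x\in H}r_x$. Then
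$\delta=s\Delta+\eta$. By \eqref{eq:cut} and averaging, the sum of
$r_x$ over any set of at least $s$ helpers is nonnegative. Thus
$\Delta\ge0$ and $r_x\le\Delta$.

Averaging \eqref{eq:cut} over the sets $J$ that contain $x$ gives
\[
 r_x+\frac{s-1}{d-1}(\Delta-r_x)\ge0,\qquad\text{that is,}\qquad
 r_x\ge-\frac{s-1}{k-1}\,\Delta .
\]
This proves the first inequality in \eqref{eq:balance}. It also gives
$\sum_{y\in Y}r_y=\Delta-\sum_{z\in Z}r_z\le s\Delta$. By the equality
in \eqref{eq:cut} for $J=Y$,
\[
 \Ent(M_Y\mid M_Z,X_c)=\Ent(M_Y\mid M_Z)-(N-\eta)
 \le\sum_{y\in Y}r_y\le\delta .\qedhere
\]
\end{proof}

\subsection{Extraction of the Subspace}

\begin{proposition}\label{prop:extract}
For every scheme there is a subspace $U\subseteq V^m$ such that
\begin{align}
 |\dim U-N/s|&\le3\theta,\label{eq:U-dim}\\
 \dim(U+\gamma_{aj}^{\mathsf T}U)-\dim U&\le2\theta
 \qquad\text{for all }a,j,\label{eq:U-inv}\\
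 \codim\sum_a\mu_a^{\mathsf T}U&\le4ks\theta .\label{eq:U-span}
\end{align}
In particular, the map $U^{\oplus s}\to V^m$ given by
$(u_a)\mapsto\sum_a\mu_a^{\mathsf T}u_a$ has a kernel of dimension at
most $5ks\theta$.
\end{proposition}

\begin{proof}
We first show that the contents of the helpers in $Z$, conditioned on
their messages, are close to cosets of one subspace $W$. We then show
that the messages from $Y$ are nearly determined by the corresponding
contents modulo $W$. The required subspace is $W^\perp$.

Put $w=N-N/s$ and $G=(M_Z,X_c)$. By Lemma~\ref{lem:balance},
\begin{equation}\label{eq:fiber}
 |\Ent(X_x\mid M_x)-w|\le\delta\qquad(x\in H),
\end{equation}
and, for $y\in Y$,
\begin{equation}\label{eq:sum-upper}
 \Ent(X_y\mid G)\le\Ent(M_y\mid G)+\Ent(X_y\mid M_y)\le w+2\delta .
\end{equation}
Let $A_j$ be $X_{z_j}$ conditioned on the value of $M_{z_j}$, and let
$\Ex$ denote the average over these values. The messages $M_{z_j}$ are
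independent. For each value of $M_Z$, the variables $A_j$ and $X_c$ are
independent. Hence \eqref{eq:normal} gives
\begin{equation}\label{eq:sum-lower}
 \Ent(X_{y_a}\mid G)=\Ex\,\Ent\Bigl(\sum_{j=0}^{k-2}\gamma_{aj}A_j\Bigr)
 \ge\Ex\,\Ent(A_0)\ge w-\delta .
\end{equation}
Deleting independent summands cannot increase entropy. Thus
\eqref{eq:fiber}--\eqref{eq:sum-lower} imply
\begin{equation}\label{eq:pair}
 \Ex\dist(A_0,-\gamma_{aj}A_j)\le3\delta
 \qquad(1\le a\le s,\ 1\le j\le k-2).
\end{equation}

Since $k\ge3$, we may use \eqref{eq:pair} with $a=j=1$. It provides a
value of $M_{z_1}$ for which $B=-A_1$ satisfies
$\Ex\dist(A_0,B)\le3\delta$. The triangle inequality gives
$\dist(B,B)\le6\delta$. By Theorem~\ref{thm:pfr}, there is a subspace
$W$ with $\dist(B,\Unif_W)\le6C_0p^3\delta$. The triangle inequality
through $A_0$ and $B$ now gives
\begin{equation}\label{eq:close}
 \Ex\dist(\gamma_{aj}A_j,\Unif_W)\le\theta
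 \qquad(1\le a\le s,\ 0\le j\le k-2).
\end{equation}
By \eqref{eq:ruzsa-facts} and \eqref{eq:fiber},
\begin{equation}\label{eq:W-dim}
 |\dim W-w|\le2\theta+\delta\le3\theta .
\end{equation}
Since $\gamma_{1j}=1$, \eqref{eq:close} also bounds
$\Ex\dist(\gamma_{aj}A_j,\gamma_{aj}\Unif_W)$ by $\theta$. The triangle
inequality and \eqref{eq:ruzsa-subspaces} yield
\begin{equation}\label{eq:W-inv}
 \dim(W+\gamma_{aj}W)-\dim W\le2\theta .
\end{equation}

For $y\in Y$, write $\bar X_y=X_y\bmod W$. Subadditivity of entropy,
\eqref{eq:ruzsa-facts}, and \eqref{eq:close} give
$\Ent(\bar X_y\mid G)\le2(k-1)\theta$. Since $X_y$ is uniform,
\eqref{eq:sum-lower} and \eqref{eq:W-dim} give
\[
 \Inf(X_y;G\mid\bar X_y)
 =\dim W-\Ent(X_y\mid G)+\Ent(\bar X_y\mid G)
 \le(2k+1)\theta+\delta .
\]
The message $M_y$ is a function of $X_y$, so
\[
 \Ent(M_y\mid\bar X_y)\le\Ent(M_y\mid G)+\Inf(X_y;G\mid\bar X_y)
 \le(2k+1)\theta+2\delta\le3k\theta .
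\]
Given $X_Z$, the tuple $\bar X_Y$ carries the same information as
$(\mu_aX_c\bmod W)_a$. Therefore
\begin{equation}\label{eq:W-int}
 \begin{aligned}
 \dim\bigcap_a\mu_a^{-1}W
 &=\Ent(X_c\mid X_Z,\bar X_Y)\\
 &\le\sum_{y\in Y}\Ent(M_y\mid\bar X_y)+\Ent(X_c\mid M_H)
 \le4ks\theta .
 \end{aligned}
\end{equation}

Put $U=W^\perp$. For invertible $\gamma$ we have
$(\gamma^{-1}W)^\perp=\gamma^{\mathsf T}U$, and hence
\[
 \dim(U+\gamma^{\mathsf T}U)-\dim U
 =\dim W-\dim(W\cap\gamma^{-1}W)=\dim(W+\gamma W)-\dim W .
\]
Thus \eqref{eq:W-dim}, \eqref{eq:W-inv}, and \eqref{eq:W-int} become
\eqref{eq:U-dim}, \eqref{eq:U-inv}, and \eqref{eq:U-span}. The kernel
in the last assertion has dimension at most
$(N+3s\theta)-(N-4ks\theta)\le5ks\theta$.
\end{proof}

\section{The Lower Bound for Scalar Codes}\label{sec:lower}

This section completes the proof of Theorem~\ref{thm:main}.
A relation of degree $D$ may involve about $D^\nu$ monomials, so adding
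up their separate errors would lose too much. Commutativity lets us
control all of them at a cost linear in $D$.

\subsection{A Relation Forces a Large Boundary}

The following lemma is Petridis's argument~\cite{Petridis,Lecouvey},
with a penalty term that keeps the selected subspace large.

\begin{lemma}\label{lem:petridis}
Let $0\ne U\subseteq F^m$, and put $\lambda=1+2\,\partial U/\dim U$.
There is a subspace $U'\subseteq U$ such that
\[
 \dim U'\ge\tfrac12\dim U,\qquad
 \dim\Gamma^tU'\le\lambda^t\dim U'\quad(t\ge0).
\]
\end{lemma}

\begin{proof}
If $\partial U=0$, take $U'=U$. Otherwise choose $U'\subseteq U$
minimizing $\dim\Gamma U'-\lambda\dim U'$. Comparison with $U$ gives
\[
 -(\lambda-1)\dim U'\le\dim\Gamma U'-\lambda\dim U'\le-\partial U,
\]
so $\dim U'\ge\frac12\dim U$. Minimality also gives
\begin{equation}\label{eq:minimal}
 \dim\Gamma U'-\dim\Gamma U''\le\lambda(\dim U'-\dim U'')
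 \qquad(U''\subseteq U').
\end{equation}

Let $B\subseteq F$ have basis $b_1,\ldots,b_r$. Let $B_i$ be the span
of the first $i$ basis elements, and put
\[
 U_i=\{x\in U':b_ix\in B_{i-1}U'\}.
\]
Then $\dim B_iU'-\dim B_{i-1}U'=\dim U'-\dim U_i$. Since $F$ is
commutative, $b_i\Gamma U_i\subseteq B_{i-1}\Gamma U'$. Hence
\[
 \dim B_i\Gamma U'-\dim B_{i-1}\Gamma U'
 \le\dim\Gamma U'-\dim\Gamma U_i .
\]
Applying \eqref{eq:minimal} and summing over $i$ gives
$\dim B\Gamma U'\le\lambda\dim BU'$. Take $B=\Gamma^{t-1}$ and use
induction on $t$.
\end{proof}

\begin{lemma}\label{lem:boundary}
Suppose $D<\infty$ and $0\ne U\subseteq F^m$. If the map
$(x_a)\mapsto\sum_a\mu_ax_a$ on $U^{\oplus s}$ has a kernel of
dimension at most $\frac14\dim U$, then
\[
 \partial U\ge\frac{\dim U}{6sD}.
\]
\end{lemma}

\begin{proof}
Take $\lambda$ and $U'$ from Lemma~\ref{lem:petridis}, and let $(u_a)$
be a relation as in \eqref{eq:D} with $t=D$. The space
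\[
 P=\{(u_1x,\ldots,u_sx):x\in U'\}\subseteq(\Gamma^DU')^{\oplus s}
\]
has dimension $\dim U'$ and is annihilated by the map in the statement.
By hypothesis,
\[
 \dim\bigl(P\cap(U')^{\oplus s}\bigr)\le\tfrac14\dim U
 \le\tfrac12\dim U' .
\]
The codimension of $(U')^{\oplus s}$ in $(\Gamma^DU')^{\oplus s}$ is at
most $s(\lambda^D-1)\dim U'$. It follows that
$s(\lambda^D-1)\ge\frac12$. Therefore
\[
 \frac{2\,\partial U}{\dim U}\ge\ln\lambda
 \ge\frac1D\ln\Bigl(1+\frac1{2s}\Bigr)\ge\frac1{3sD}.\qedhere
\]
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $D=\infty$ follows from Proposition~\ref{prop:infinite} and
Lemma~\ref{lem:balance}. Let $D<\infty$. The upper bound is
Proposition~\ref{prop:upper}. For the lower bound, we claim that every
scheme satisfies
\begin{equation}\label{eq:theta-lower}
 \theta\ge\frac{N}{24ks^3D}.
\end{equation}
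This is clear if $\theta>N/(40ks^2)$, because $s\ge2$. Otherwise the
subspace in Proposition~\ref{prop:extract} satisfies
\[
 \dim U\ge\frac N{2s},\qquad
 5ks\theta\le\frac N{8s}\le\frac14\dim U .
\]
Summing \eqref{eq:U-inv} over the $\nu$ coefficients with $a\ge2$ and
$j\ge1$ gives $\partial U\le2\nu\theta\le2ks\theta$.
Lemma~\ref{lem:boundary} gives $\partial U\ge N/(12s^2D)$, and
\eqref{eq:theta-lower} follows.

By \eqref{eq:theta}, inequality \eqref{eq:theta-lower} reads
\begin{equation}\label{eq:finite}
 \frac RN-\frac ds+\frac{d+1}{s}\cdot\frac\eta N
 \ge\frac{1}{144(1+C_0p^3)\,ks^4D}.
\end{equation}
It holds for every number of stripes. Letting $\eta/N\to0$ proves
\eqref{eq:main} with $c_0=1/(144(1+C_0))$.
\end{proof}

To compare several failed coordinates, fix $d+1$ coordinates
$y_1,\ldots,y_s,z_0,\ldots,z_{k-1}$ and normalize their parity checks as
\begin{equation}\label{eq:normal-all}
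 X_{y_a}=\sum_{j=0}^{k-1}\gamma_{aj}X_{z_j},\qquad
 \gamma_{a0}=\gamma_{1j}=1 .
\end{equation}
For each $1\le i\le k-1$, this is a normal form for the repair of $z_i$
from the other $d$ coordinates, with $\mu_a=\gamma_{ai}$.

\begin{corollary}\label{cor:small}
Every scalar MDS code with $\ell<s^{k-1}$ has a repair instance with
\[
 \beta^*\ge\frac ds+\frac{c_0}{p^3k^2s^4}.
\]
\end{corollary}

\begin{proof}
In \eqref{eq:normal-all}, put $P_0=\F_p$ and
$P_i=\sum_a\gamma_{ai}P_{i-1}$. For the instance with failed coordinate
$z_i$, we have $P_{i-1}\subseteq\Gamma^{k-2}$. If that instance has
$D>k-2$, then $\dim P_i=s\dim P_{i-1}$. This cannot hold for all
$1\le i\le k-1$, because $\ell<s^{k-1}$. So some instance has
$D\le k-2$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Reed--Solomon Codes}\label{sec:rs}

This section expresses the normal form of an RS code through cross
ratios. We then determine the minimum degree for approaching the
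cut-set bound and the excess of a random code.

\subsection{The Cross-Ratio Criterion}

For a set $B\subseteq\Pone(F)$, let $T(B)$ be the field generated over
$\F_p$ by the cross ratios of its points. This field is invariant under
projective transformations. If $B$ contains $0,1,\infty$, then $T(B)$
is generated by the remaining points of $B$ \cite[Sec.~II]{Li}.

\begin{theorem}\label{thm:criterion}
A repair instance of an RS code satisfies $\beta^*=d/s$ if and only if
\[
 [T(H\cup\{c\}):T(H)]\ge s .
\]
\end{theorem}

\begin{proof}
Identify coordinates with evaluation points. The parity checks on
$H\cup\{c\}$ are the vectors $(v_xg(x))_x$ with $\deg g<s$, where the
$v_x$ are fixed and nonzero. Take $g=\prod_{b\ne a}(X-y_b)$. After
normalization, the coefficient of $x\in Z\cup\{c\}$ in the $a$th
equation of \eqref{eq:normal} is
\[
 \frac{(x-y_1)(z_0-y_a)}{(x-y_a)(z_0-y_1)} .
\]
For $a\ge2$ and $x\ne z_0$, this is a cross ratio. Apply the projective
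transformation that sends $y_1,z_0,z_1$ to $\infty,0,1$, and keep the
same letters for the images. Then
\begin{equation}\label{eq:rs-normal}
 \gamma_{aj}=\frac{y_a}{y_a-z_j},\qquad
 \mu_a=\frac{y_a}{y_a-c}\qquad(a\ge2).
\end{equation}
The coefficient $\gamma_{a1}$ determines $y_a$ rationally, and then
$\gamma_{2j}$ determines $z_j$. Thus $E=T(H)$ and
$E(c)=T(H\cup\{c\})$.

Multiplying $\mu_1,\ldots,\mu_s$ by $\prod_{b\ge2}(y_b-c)$ gives the
values at $c$ of the polynomials
\[
 \prod_{b\ge2}(y_b-X),\qquad
 y_a\prod_{b\ge2,\ b\ne a}(y_b-X)\quad(2\le a\le s).
\]
These form a basis of the polynomials of degree less than $s$ over $E$.
Hence the $\mu_a$ are independent over $E$ if and only if
$[E(c):E]\ge s$. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\subsection{The Minimum Extension Degree}

Recall $L_p(n,k,d)$ and $L_p^*(n,k,d)$ from Section~\ref{sec:intro}.
Let $Q_s(n)$ be the least product of $n$ pairwise coprime integers,
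each at least $s$.

\begin{theorem}\label{thm:degree}
For every prime $p$ and all $3\le k<d<n$,
\[
 L_p^*(n,k,d)=L_p(n,k,d)/s .
\]
Every length-$n$ RS code of smaller degree $\ell$ has an instance with
$\beta^*\ge d/s+c_0/(p^3ks^4\ell)$.
\end{theorem}

\begin{proof}
Suppose an evaluation set $A\subseteq\F_{p^\ell}$ has $\beta^*=d/s$ for
all instances. By Theorem~\ref{thm:main}, each instance has an exact
linear scheme of bandwidth $d/s$ on $s$ stripes. A basis of
$\F_{p^{s\ell}}$ over $\F_{p^\ell}$ identifies $s$ stripes with one
codeword of the RS code over $\F_{p^{s\ell}}$ on the same set $A$.
Hence $L_p\le sL_p^*$.

Conversely, let $A$ define a code of degree $L_p$ with $\blin=d/s$ for
all instances, and put $t=[T(A):\F_p]$. It is shown in
\cite[Sec.~IV]{Li} that $st$ divides $L_p$ and that every instance
satisfies the condition of Theorem~\ref{thm:criterion}. Normalizing
three points maps $A$ into $\Pone(\F_{p^t})$. The image is a proper
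subset. Otherwise some helper set would contain $0,1,\infty$ and a
generator of $\F_{p^t}$, and its relative degree would be $1$.
A further projective transformation therefore maps $A$ into
$\F_{p^t}$. Cross ratios are unchanged, so
Theorem~\ref{thm:criterion} gives $L_p^*\le t\le L_p/s$.

If $\ell<L_p^*$, some instance has $D<\infty$, and hence $D\le\ell$.
The last assertion follows from \eqref{eq:main}.
\end{proof}

The results of~\cite{Li,FQXF} now transfer to repair capacity.
We have $L_p^*(n,k,d)=Q_s(n)$ for $n\le2d-2$. For fixed
$0<\varepsilon<1$ and large $d$, the same equality holds for
$n\le(1-\varepsilon)d^2$, while $L_p^*(n,k,d)<Q_s(n)$ for
$n\ge(1+\varepsilon)d^2$.

\subsection{Random Codes}

\begin{theorem}\label{thm:random}
Fix $p,k,d$ and a repair instance on $d+1$ coordinates, and let
$\ell\to\infty$. With probability tending to one, both $\beta^*-d/s$
and $\blin-d/s$ are $\Theta(\ell^{-1/e})$, where
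\begin{enumerate}
\item $e=d-3$ for an RS code with uniformly random distinct evaluation
points;
\item $e=\nu$ for a uniformly random scalar MDS code.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that
$D=\Theta(\ell^{1/e})$.

In the first case, parametrize the normal form by the points
$y_2,\ldots,y_s,z_2,\ldots,z_{k-2},c$ in \eqref{eq:rs-normal}.
In the second case, use the $\gamma_{aj}$ and $\mu_a$ with $a\ge2$ and
$j\ge1$. In both cases the parameters are within total variation
distance $o(1)$ of independent uniform elements of $F$. For RS codes
this follows from the sharp $3$-transitivity of the projective group.
For MDS codes it holds because a random systematic generator matrix is
MDS with probability $1-o(1)$.

Treat the parameters as indeterminates. Let $\widetilde\Gamma$ be the
corresponding space of rational functions, and put
$\widetilde h(t)=\dim\widetilde\Gamma^t$. We claim that
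\begin{equation}\label{eq:formal-growth}
 \binom{t+e}{e}\le\widetilde h(t)\le\binom{\nu t+e}{e}.
\end{equation}
In the second case, the lower bound is an equality. In the first case,
the $d-3$ functions $\gamma_{a1}$ with $a\ge2$ and $\gamma_{2j}$ with
$j\ge2$ are algebraically independent, which gives the lower bound.
Multiplication by $\prod_{a\ge2,\,j\ge1}(y_a-z_j)^t$ maps
$\widetilde\Gamma^t$ into the polynomials of degree at most $\nu t$ in
$d-3$ variables, which gives the upper bound.

Choose the largest $t$ with $s\widetilde h(t)\le\ell/2$. By
\eqref{eq:formal-growth}, $t=\Theta(\ell^{1/e})$ and
$\widetilde h(t)=\Theta(\ell)$. The formal $\mu_a$ are independent over
the field generated by $\widetilde\Gamma$; for RS codes, use the
polynomial basis in the proof of Theorem~\ref{thm:criterion}. Thus each
nonzero $(u_a)\in(\widetilde\Gamma^t)^{\oplus s}$ gives a nonzero
rational function $\sum_a\mu_au_a$, whose numerator has degree at most
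$\nu t+s$. There are at most $p^{\ell/2}$ such tuples. By the
Schwartz--Zippel lemma, the probability that one of these functions
vanishes at the chosen parameters is at most
\[
 (\nu t+s)\,p^{-\ell/2}+o(1)=o(1).
\]
Outside this event, $D>t$ and $h(t)=\widetilde h(t)$.

With probability $1-o(1)$, the element $\gamma_{21}$ generates $F$.
Then $E=F$ and $D<\infty$. Lemma~\ref{lem:growth} now gives
\[
 t<D\le\frac{2t\,h_*}{h(t)}\le\frac{2t\ell}{s\,\widetilde h(t)}=O(t).
 \qedhere
\]
\end{proof}

\section{General Linear Array Codes}\label{sec:array}

For array codes the coefficients need not commute, so
Lemma~\ref{lem:petridis} is unavailable.
Proposition~\ref{prop:extract} still applies. We combine it with the
dimension count of Alrabiah and Guruswami~\cite{AG}, carried out in the
algebra of the code coefficients. That algebra has dimension at most
$\ell^2$ however many stripes are used.

\begin{theorem}\label{thm:array}
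Every linear MDS array code with node space $\F_p^\ell$ and
\begin{equation}\label{eq:array-condition}
 \ell^2<\Bigl(\frac{s^2}{s^2-s+1}\Bigr)^{k-1}
\end{equation}
has a repair instance with
\[
 \beta^*\ge\frac ds+\frac{c_0}{p^3ks^3\ell^5}.
\]
\end{theorem}

\begin{proof}
Use the normal form \eqref{eq:normal-all}. Let $\mathcal A_i$ be the
unital $\F_p$-algebra generated by the $\gamma_{aj}^{\mathsf T}$ with
$j\le i$. We have $\dim\mathcal A_0=1$ and
$\dim\mathcal A_{k-1}\le\ell^2$. By \eqref{eq:array-condition}, there
is an index $i\ge1$ for which $\mathcal A=\mathcal A_i$ and
$\mathcal B=\mathcal A_{i-1}$ satisfy
\begin{equation}\label{eq:slow}
 (s^2-s+1)\dim\mathcal A<s^2\dim\mathcal B .
\end{equation}
Take any scheme for the repair of $z_i$, and let $U$ be given by
Proposition~\ref{prop:extract}. Write $\Phi_a=\gamma_{ai}^{\mathsf T}$.

Build a basis of $\mathcal B$ by starting from $1$ and repeatedly
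adjoining a product $bg$, where $b$ is already in the basis and $g$ is
a generator. Since $bgU\subseteq b(U+gU)$, inequality \eqref{eq:U-inv}
gives
\[
 \dim\mathcal BU\le\dim U+2\ell^2\theta .
\]
Hence the kernel of $(u_a)\mapsto\sum_a\Phi_au_a$ on
$(\mathcal BU)^{\oplus s}$ has dimension at most
\[
 5ks\theta+2s\ell^2\theta\le\tau,\qquad
 \text{where }\tau=7ks\ell^2\theta .
\]
Let $\mathcal N$ be the span of all $b\in\mathcal B$ with
$\dim bU\le\tau$. Every $b\in\mathcal N$ satisfies
$\dim bU\le\ell^2\tau$.

Suppose that $\sum_a\Phi_ab_a=0$ with $b_a\in\mathcal B$. Then
$u\mapsto(b_au)_a$ maps $U$ into the kernel above, so every $b_a$ lies
in $\mathcal N$. Also, $b_1$ is determined by $b_2,\ldots,b_s$. The map
$\mathcal B^{\oplus s}\to\mathcal A$ given by
$(b_a)\mapsto\sum_a\Phi_ab_a$ therefore shows that
\begin{equation}\label{eq:left}
 \dim\mathcal A\ge s\dim\mathcal B-(s-1)\dim\mathcal N .
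\end{equation}
Together, \eqref{eq:slow} and \eqref{eq:left} give
$s\dim\mathcal N>(s-1)\dim\mathcal A$. The $s$ subspaces
$\mathcal N\Phi_a^{-1}$ of $\mathcal A$ thus have a common element
$x\ne0$.

Each $x\Phi_a$ lies in $\mathcal N$. By \eqref{eq:U-span}, the rank of
$x$ on $V^m$ is at most $s\ell^2\tau+4ks\theta$. This rank is at least
$m$, because $x$ acts on each stripe as a nonzero matrix. Hence
\[
 \frac N\ell=m\le9ks^2\ell^4\theta .
\]
Substituting \eqref{eq:theta} and letting $\eta/N\to0$ gives
\[
 \beta^*-\frac ds\ge\frac1{54(1+C_0p^3)\,ks^3\ell^5}
 \ge\frac{c_0}{p^3ks^3\ell^5}.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For every scalar MDS code of dimension at least three, the relation
degree determines the gap between repair capacity and the cut-set bound
up to a factor polynomial in $d$ and $p$. When the gap is positive, a
linear scheme on one stripe already has the right order. When it is
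zero, a linear scheme on $s$ stripes attains the bound. For RS codes,
the cross-ratio condition of~\cite{Li,FQXF} therefore decides whether
the bound can be approached by any one-round scheme. For general linear
codes, joint processing of stripes does not remove the need for
exponential node size.

Several questions remain. The polynomial factors in \eqref{eq:main}
have not been optimized, and we do not know whether nonlinear schemes
can improve on linear schemes with many stripes in characteristic two.
A statement that is uniform in $p$ would have to account for the size
of the coefficients in a relation, as rational complexity
does~\cite{Tao}. Our proof does not cover interactive protocols, since
it uses the conditional independence of $k-1$ helpers given their own
messages. Finally, the gap in Theorem~\ref{thm:array} decreases with
$\ell$. It would be interesting to know whether all linear codes of
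subexponential node size have a gap inverse polynomial in $d$, as
Corollary~\ref{cor:small} shows for scalar codes.

\begin{thebibliography}{99}

\bibitem{DGW}
A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and
K.~Ramchandran,
``Network coding for distributed storage systems,''
\emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, pp.~4539--4551, 2010.

\bibitem{SPDC}
K.~Shanmugam, D.~S. Papailiopoulos, A.~G. Dimakis, and G.~Caire,
``A repair framework for scalar MDS codes,''
\emph{IEEE J. Sel. Areas Commun.}, vol.~32, no.~5, 2014.
arXiv:1312.2135.

\bibitem{GW}
V.~Guruswami and M.~Wootters,
``Repairing Reed--Solomon codes,''
\emph{IEEE Trans. Inf. Theory}, vol.~63, no.~9, pp.~5684--5698, 2017.

\bibitem{YB}
M.~Ye and A.~Barg,
``Explicit constructions of MDS array codes and RS codes with optimal
repair bandwidth,''
in \emph{Proc. IEEE Int. Symp. Inf. Theory (ISIT)}, 2016,
pp.~1202--1206.

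\bibitem{GJ}
V.~Guruswami and H.~Jiang,
``Near-optimal repair of Reed--Solomon codes with low
sub-packetization,''
in \emph{Proc. IEEE Int. Symp. Inf. Theory (ISIT)}, 2019,
pp.~1077--1081.

\bibitem{TYB}
I.~Tamo, M.~Ye, and A.~Barg,
``The repair problem for Reed--Solomon codes: Optimal repair of single
and multiple erasures with almost optimal node size,''
\emph{IEEE Trans. Inf. Theory}, vol.~65, no.~5, pp.~2673--2695, 2019.

\bibitem{Li}
Y.~Li,
``Minimum extension degrees for Reed--Solomon codes: Exact values and a
quadratic transition,'' arXiv:2610.34377, 2026.

\bibitem{FQXF}
W.~Fang, J.~Qiu, S.-T.~Xia, and F.-W.~Fu,
``The minimum subpacketization of Reed--Solomon codes with linear
repair achieving the cut-set bound,'' arXiv:2610.37522, 2026.

\bibitem{CT}
R.~Con and I.~Tamo,
``Nonlinear repair of Reed--Solomon codes,''
\emph{IEEE Trans. Inf. Theory}, vol.~68, no.~8, pp.~5165--5177, 2022.

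\bibitem{AG}
O.~Alrabiah and V.~Guruswami,
``An exponential lower bound on the sub-packetization of MSR codes,''
in \emph{Proc. ACM Symp. Theory Comput. (STOC)}, 2019.
arXiv:1901.05112.

\bibitem{CJMRS}
V.~R. Cadambe, S.~A. Jafar, H.~Maleki, K.~Ramchandran, and C.~Suh,
``Asymptotic interference alignment for optimal repair of MDS codes in
distributed storage,''
\emph{IEEE Trans. Inf. Theory}, vol.~59, no.~5, pp.~2974--2987, 2013.

\bibitem{EO}
R.~H. Etkin and E.~Ordentlich,
``The degrees-of-freedom of the $K$-user Gaussian interference channel
is discontinuous at rational channel coefficients,''
\emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, pp.~4932--4946, 2009.

\bibitem{Tao}
T.~Tao,
``Sum-difference exponents for boundedly many slopes, and rational
complexity,'' arXiv:2511.15135, 2025.

\bibitem{TaoProof}
``A proof of Tao's conjecture on sum-difference exponents and rational
complexity,'' arXiv:2612.38451, 2026.

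\bibitem{GGMT}
W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao,
``Marton's conjecture in abelian groups with bounded torsion,''
arXiv:2404.02244, 2024.

\bibitem{HLX}
X.-D. Hou, K.~H. Leung, and Q.~Xiang,
``A generalization of an addition theorem of Kneser,''
\emph{J. Number Theory}, vol.~97, no.~1, pp.~1--9, 2002.

\bibitem{Petridis}
G.~Petridis,
``New proofs of Pl\"unnecke-type estimates for product sets in groups,''
\emph{Combinatorica}, vol.~32, no.~6, pp.~721--733, 2012.

\bibitem{Lecouvey}
C.~Lecouvey,
``Pl\"unnecke and Kneser type theorems for dimension estimates,''
\emph{Combinatorica}, vol.~34, 2014. arXiv:1109.0134.

\bibitem{LN}
R.~Lidl and H.~Niederreiter,
\emph{Finite Fields}, 2nd ed.
Cambridge, U.K.: Cambridge University Press, 1997.

\end{thebibliography}
\end{document}
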